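\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathds 1}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sT}{\mathscr T}
\newcommand{\sA}{\mathscr A}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The exact order of the Talenti deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
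We determine, up to multiplicative constants, the deficit in Talenti's comparison for the Dirichlet problem $-\Delta_pu=f$, for every $p\in(1,\infty)$ and every open set $\Om\subset\R^d$ of finite volume. For bounded $f\ge0$ and $0<q<\infty$, the gain in the $L^q$ norm under symmetrisation is comparable, from above and from below, to the Saint-Venant deficit of $\Om$ plus a moment excess of $f$. For $p=2$, the lower bound strengthens the stability theorem of Acampora, Lamboley \& Mazari-Fouquer and makes its constants computable, and the upper bound proves their sharpness conjectures. For $p\ne2$, the result answers a question of Amato, Barbato, Masiello \& Paoli. For the Laplacian we also find the order of the $L^1$ deficit for all integrable sources, with dimensional constants. A third, capacitary, term is then needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Scope of the paper}
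Let $d\ge1$, $1<p<\infty$ and $p'=p/(p-1)$. We write $B_r(z)$ for the ball of centre $z$ and radius $r$, and $B_r=B_r(0)$, $B=B_1$, $\omega_d=|B|$. Let $\Om\subset\R^d$ be an open set of finite positive volume, and let $\Om^\sharp=B_R$ have the same volume. Given $f\ge0$, we put $\mu_f(t)=|\{f>t\}|$ and denote by $f^\sharp$ the radial non-increasing function with $\mu_{f^\sharp}=\mu_f$. Functions are extended by zero outside their domains. For bounded $f$, let $u_{f,\Om}$ solve
\[
-\dv\big(|\nabla u_{f,\Om}|^{p-2}\nabla u_{f,\Om}\big)=f\ \text{ in }\Om,\qquad u_{f,\Om}\in W^{1,p}_0(\Om).
\]
We abbreviate $u=u_{f,\Om}$ and $v=u_{f^\sharp,\Om^\sharp}$. Talenti's argument \cite{T76,T79} shows that $v-u^\sharp$ is non-negative and radially non-increasing. Hence, for increasing $j$, the deficits
\[
D_j(f,\Om):=\int_{\Om^\sharp}j(v)-\int_\Om j(u),\qquad \sD(f,\Om):=\int_{\Om^\sharp}v-\int_\Om u
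\]
are non-negative.

For $p=2$, Acampora, Lamboley \& Mazari-Fouquer \cite{ALM} proved that
\begin{equation}\label{Eq:ALM}
D_j(f,\Om)\ge c\Big(\alpha(\Om)^{\min(d,2)}+\inf_{z\in\R^d}\sA(f,z)^2\Big),
\end{equation}
where $\alpha$ and $\sA$ are the asymmetries recalled below. They assume that $j$ is convex and satisfies a growth condition. Their constant is not explicit and depends on $d$, $j$, $|\Om|$, $\|f\|_{L^1}$ and $\|f\|_{L^\infty}$.

The exponents in \eqref{Eq:ALM} cannot be lowered, but its two sides may have different orders of magnitude. Our purpose is to find a remainder that is \emph{equivalent} to the deficit, and to do so for every $p$.

\subsection{Main results}
\begin{definition}
\begin{enumerate}
\item \underline{Remainders for the domain:} let $w_\Om=u_{1,\Om}$. The Saint-Venant deficit and the Fraenkel asymmetry are
\[
\sT(\Om):=\int_{\Om^\sharp}w_{\Om^\sharp}-\int_\Om w_\Om,\qquad \alpha(\Om):=\min_z\frac{|\Om\triangle B_R(z)|}{|\Om|}.
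\]
\item \underline{Remainders for the source:} the moment excess and the weighted asymmetry of $f$ about $z$ are
\begin{align*}
\sM(f,z)&:=\int f(x)\min(|x-z|,2R)^{p'}dx-\int f^\sharp(x)|x|^{p'}dx,\\
\sA(f,z)^2&:=\int_{\{\mu_f>0\}}\mu_f(t)^{\frac{p'}d-1}\big|\{f>t\}\triangle\{f^\sharp(\cdot-z)>t\}\big|^2dt.
\end{align*}
\item \underline{Centre:} $z_\Om$ denotes any minimiser of $\sM(\one_\Om,\cdot)$.
\end{enumerate}
\end{definition}
A minimiser exists because $\sM(\one_\Om,\cdot)$ is continuous and tends to its supremum at infinity. For $p=2$, $\sA$ is the asymmetry of \cite{ALM}, and $z_\Om$ is the barycentre of $\Om$ whenever $\Om\subset B_{2R}(z_\Om)$.

We write $\bar f=\|f\|_{L^1}/|\Om|$. The only assumption on $j$ is
\begin{equation}\label{Eq:j}
j\in C^0([0,\infty))\cap C^1((0,\infty)),\qquad j'>0\text{ on }(0,\infty).
\end{equation}
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities with constants depending only on $d$ and $p$. With $\lesssim_*$ and $\asymp_*$, the constants may also depend on $j$ (or $q$), $|\Om|$, $\|f\|_{L^1}$ and $\|f\|_{L^\infty}$, as in \eqref{Eq:ALM}.

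\begin{theorem}\label{Th:Main}
Let $d\ge1$, $1<p<\infty$, let $\Om$ be an open set of finite volume, and let $0\le f\in L^\infty(\Om)$, $f\not\equiv0$. For every $j$ satisfying \eqref{Eq:j},
\begin{equation}\label{Eq:Main}
D_j(f,\Om)\asymp_*\sT(\Om)+\sM(f,z_\Om).
\end{equation}
For $j(x)=x$, and with $\mathscr E:=\sT(\Om)+\sM(f,z_\Om)/\|f\|_{L^\infty}$, we have more precisely
\begin{equation}\label{Eq:Main1}
\bar f^{\,p'-1}\,\mathscr E\lesssim\sD(f,\Om)\lesssim\bar f^{\,-1}\|f\|_{L^\infty}^{p'}\,\mathscr E.
\end{equation}
The two remainders satisfy
\begin{equation}\label{Eq:Dom}
\sT(\Om)\gtrsim|\Om|^{1+\frac{p'}d}\alpha(\Om)^{\min(d,2)},\qquad\sM(f,z)\gtrsim\sA(f,z)^2\quad\text{for all }z.
\end{equation}
All constants can be computed.
\end{theorem}

\begin{remark}
By \eqref{Eq:Main} and \eqref{Eq:Dom}, inequality \eqref{Eq:ALM} holds for all $p$ and without convexity of $j$. The centre can be chosen independently of $f$, even for unbounded $\Om$.

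The new lower bound is strictly stronger already for $p=2$. Take $\Om=B$ and $f=\one_F$, where $F$ is obtained from $B_{1/2}$ by removing a concentric ball of volume $\e$ and adding a shell of volume $\e$ along $\partial B$. Both sides of \eqref{Eq:Main} have order $\e$, whereas the right-hand side of \eqref{Eq:ALM} is $O(\e^2)$.
\end{remark}

\begin{corollary}\label{Co}
Under the assumptions of Theorem \ref{Th:Main}, the following hold.
\begin{enumerate}
\item For $0<q<\infty$, $\|v\|_{L^q}-\|u\|_{L^q}\asymp_*\sT(\Om)+\sM(f,z_\Om)$. The lower bound also holds for $q=\infty$.
\item Translate $\Om$ so that $z_\Om=0$. Let $\tilde v$ be the radial solution of $-\Delta_p\tilde v=f^\sharp$ in $\R^d$ that equals $v$ in $\Om^\sharp$. Then
\[
\|f-f^\sharp\|_{L^1}^{\max(2,1+p'/d)}+\int_\Om(|\nabla u|+|\nabla\tilde v|)^{p-2}|\nabla u-\nabla\tilde v|^2\lesssim_*D_j(f,\Om).
\]
\end{enumerate}
\end{corollary}

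We next remove the dependence on $\|f\|_{L^\infty}$. For $0\le f\in L^1(\Om)$, we define $u$ and $v$ as the increasing limits of the solutions associated with $\min(f,n)$. A concentrated source is sensitive to small holes in $\Om$. To measure this, let $h_\Om$ be the capacitary potential of
\[
K:=\overline{B_{R/2}(z_\Om)}\setminus\Om
\]
in $B_R(z_\Om)$. It is the smallest non-negative superharmonic function in that ball which is at least $1$ quasi-everywhere on $K$.

\begin{theorem}\label{Th:L1}
Let $0\le f\in L^1(\Om)$, $f\not\equiv0$.
\begin{enumerate}
\item \underline{The Laplacian:} if $p=2$ and $d\ge1$, then, with constants depending only on $d$,
\begin{equation}\label{Eq:Three}
\sD(f,\Om)\asymp\bar f\,\sT(\Om)+\sM(f,z_\Om)+R^2\int_\Om fh_\Om.
\end{equation}
\item \underline{The $p$-Laplacian:} let $p\ne2$, $d\ge2$ and $\int v<\infty$. Denote by $\bar f_t$ the mean of $f$ on $\{f>t\}$. Then
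\begin{multline*}
\sD(f,\Om)\gtrsim\bar f^{\,p'-1}\sT(\Om)\\+\int_{\{\mu_f>0\}}\min\big(\bar f^{\,p'-2},\bar f_t^{\,p'-2}\big)\,\mu_f(t)^{\frac{p'}d-1}\big|\{f>t\}\triangle\{f^\sharp(\cdot-z_\Om)>t\}\big|^2dt.
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remark}
The last term of \eqref{Eq:Three} cannot be dropped when $d\ge2$. Take $\Om=B\setminus\overline{B_\e}$ and $f=\one_{B_{2\e}\cap\Om}$. As $\e\to0$, the first two terms are $o(\|f\|_{L^1})$, while $h_\Om\gtrsim1$ on $B_{2\e}$.

We do not obtain a matching upper bound for unbounded sources when $p\ne2$, nor for $q=\infty$ in Corollary \ref{Co}.
\end{remark}

It is conjectured in \cite{ALM} that $\sA^2$, and the squared $L^1$ distance when $d\ge2$, are sharp for every prescribed $f^\sharp$. The upper bound in \eqref{Eq:Main} shows that they are attained in order of magnitude.

\begin{theorem}\label{Th:Sharp}
Let $1<p<\infty$, let $j$ satisfy \eqref{Eq:j}, and fix $0\le f^\sharp\in L^\infty(B)$, $f^\sharp\not\equiv0$. If $d=1$, assume that $f^\sharp$ is not constant. There are $\Om_n$, $f_n$ and $\e_n\downarrow0$ such that $\Om_n^\sharp=B$, $f_n^\sharp=f^\sharp$, and each of
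\[
D_j(f_n,\Om_n),\qquad\inf_z\sA(f_n,z)^2,\qquad\inf_z\|f_n-f^\sharp(\cdot-z)\|_{L^1}^2
\]
lies between two fixed positive multiples of $\e_n^2$. If $f^\sharp$ is not constant, one can take $\Om_n=B$.
\end{theorem}
The exception for $d=1$ is necessary. For constant $f$, the last two quantities are multiples of $\alpha(\Om)^2$, while the deficit controls $\alpha(\Om)$.

\subsection{Earlier work and comparison with our results}
The following results concern $p=2$.
\begin{enumerate}
\item Kim \cite{Kim} estimated the $L^q$ deficits for $f\equiv1$ by non-optimal powers of $\alpha(\Om)$.
\item Amato, Barbato, Masiello \& Paoli \cite{ABMP} bounded the $L^\infty$ deficit below by $\alpha(\Om)^3$ and by powers of the asymmetries of $f$ and $u$. They list the nonlinear case as an open problem. Corollary \ref{Co} controls all three asymmetries for every $p$.
\item Acampora \& Lamboley \cite{AL} obtained the exponent $2$ for characteristic functions in a ball.
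\item Inequality \eqref{Eq:ALM} is the closest result. Its proof uses the linearity of the equation and the non-constructive Saint-Venant estimate of Brasco, De Philippis \& Velichkov \cite{BDPV}, and \cite{ALM} asks for explicit constants. We take from \cite{ALM} the reduction to the $L^1$ deficit and the one-dimensional torsion computation. That paper also proves $\sD\ge\bar f\sT$ for $p=2$, and uses the second moment as an intermediate quantity for the optimal source in a bounded domain.
\end{enumerate}

Our starting point is an idea of Guerra, Machado \& Ramos \cite{GMR}. They prove the quantitative Saint-Venant inequality for $p=2$, with a computable constant, by following the Fraenkel asymmetry along the level sets of the torsion function with the help of the Fusco--Julin inequality \cite{FJ}. We follow a finer quantity, at a fixed centre and through all scales. This lets us exchange the level sets of $u$ and concentric balls in both directions, which is why the estimate is two-sided.

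The test functions of Lemma \ref{Le:Test} are modelled on Kohler-Jobin's modified torsion \cite{KJ,Br}. The second inequality in \eqref{Eq:Dom} is a quantitative bathtub principle of the kind found in \cite{Le}. For the Faber--Krahn inequality, sharp stability for all $p$ is due to Fusco \& Zhang \cite{FZ}, a truncated barycentre is used in \cite{AKN}, and capacitary remainders appear in \cite{FTV}.

\section{Proof of Theorem \ref{Th:Main}}\label{Se:Main}
By scaling and translation, we assume from now on that $R=1$ and $z_\Om=0$. We identify radial functions with their profiles and write $P$ for the perimeter. Set
\[
\Lambda=\|f\|_{L^\infty},\qquad F_t=\{f>t\},\qquad U=u^\sharp,\qquad M(r)=\int_{B_r}f^\sharp.
\]
For $0<r\le1$ we have $\bar f|B_r|\le M(r)\le\Lambda|B_r|$, and
\begin{equation}\label{Eq:v}
P(B_r)|v'(r)|^{p-1}=M(r),\qquad(\bar fr/d)^{p'-1}\le|v'(r)|\le(\Lambda r/d)^{p'-1}.
\end{equation}

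\subsection{From $D_j$ to the $L^1$ deficit}
\begin{lemma}\label{Le:j}
If $j$ satisfies \eqref{Eq:j}, then $D_j\asymp_*\sD$.
\end{lemma}
\begin{proof}
By \eqref{Eq:v}, $a\le v\le A$ in $\overline{B_{1/2}}$, where $a,A>0$ depend only on $d,p,\bar f,\Lambda$. In this ball,
\[
j(v)-j(U)\ge j(v)-j\Big(\frac{v+U}2\Big)\ge\frac{v-U}2\min_{[a/2,A]}j'.
\]
Since $v-U$ is non-increasing, $\int_{B_{1/2}}(v-U)\ge2^{-d}\sD$. This gives the lower bound.

For the upper bound, write $D_j=\int_0^Aj'(t)(\mu_v-\mu_u)(t)\,dt$. The levels $t\ge a/2$ contribute at most $\sD\max_{[a/2,A]}j'$. As $j'$ is integrable near $0$, it remains to show that $\mu_v(t)-\mu_u(t)\lesssim_*\sD$ for $t<a/2$. Let $\e=(v-U)(1/2)\lesssim\sD$. If $\e\ge a/2$, there is nothing to prove. Otherwise
\[
\{U\le t<v\}\subset\{|x|\ge1/2,\ t<v\le t+\e\},
\]
and this set has measure $\lesssim_*\e$ by \eqref{Eq:v}.
\end{proof}

\subsection{Geometric preliminaries}
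We measure how far two sets are from being nested by
\[
e(F,G):=\min(|F\setminus G|,|G\setminus F|)=\min(|F|,|G|)-|F\cap G|.
\]
The inclusion $F\setminus G\subset(F\setminus E)\cup(E\setminus G)$ gives
\begin{equation}\label{Eq:Tri}
e(F,G)\le e(F,E)+e(E,G)\quad\text{if $|E|$ lies between $|F|$ and $|G|$.}
\end{equation}
The layer cake formula gives $\sM(f,z)=\int_0^\infty\sM(\one_{F_t},z)\,dt$. For any set $F$ with $|F|=|B_r|$, $r\le1$, it also gives
\begin{equation}\label{Eq:M}
\sM(\one_F,0)=\int_{F\triangle B_r}\big|\min(|x|,2)^{p'}-r^{p'}\big|\,dx=p'\int_0^2e(F,B_s)s^{p'-1}ds.
\end{equation}
Let $a=|B_r\setminus F|$. Then $e(F,B_s)\ge a/2$ when $0\le r-s\le a/(2P(B_r))$, and this last number is at most $r/2$. Thus
\begin{equation}\label{Eq:Bath}
|F\triangle B_r|^2\lesssim r^{d-1}\int_{r/2}^re(F,B_s)\,ds\lesssim r^{d-p'}\sM(\one_F,0).
\end{equation}
Applying this to $F_t-z$ and integrating in $t$ proves the second inequality in \eqref{Eq:Dom}.

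Define, for sets $E$ with $|E|=\omega_d$,
\[
\psi(y)=\min(|y|,2)-1,\qquad X(y)=\frac y{\max(|y|,1/2)},\qquad\beta(E)=\int_{E\triangle B}|\psi|=\int_0^2e(E,B_\kappa)\,d\kappa.
\]
We have $|\psi|\le1$, $|X|\le1$ and $|E\triangle B|^2\lesssim\beta(E)\asymp\sM(\one_E,0)$. Both $|\dv X-(d-1)|$ and $|\dv(\psi^2X)|$ are $\lesssim|\psi|$. Comparing integrals over $E$ and over $B$, we get
\begin{equation}\label{Eq:Div}
\Big|\int_E\dv X-d\omega_d\Big|+\Big|\int_E\dv(\psi^2X)\Big|\lesssim\beta(E).
\end{equation}
To change centre, we use the following inequalities, where $\tau=\min(1,|z|)$:
\begin{equation}\label{Eq:Centre}
\beta(E)\lesssim\beta(E-z)+\tau^2,\qquad\tau^2\lesssim\beta(E)+\beta(E-z).
\end{equation}
For the first, note that where $|\psi(y)|>2|z|$, the number $\psi(y-z)$ has the sign of $\psi(y)$ and at least half its modulus. The other points of $E\triangle B$ contribute $\lesssim\tau^2$. The second follows from $\tau\lesssim|B\triangle B_1(z)|\le|E\triangle B|+|E\triangle B_1(z)|$.

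The next lemma is a form of the Fusco--Julin inequality \cite{FJ}; effective versions for confined sets are in \cite{HL,GMR}. To keep our constants computable, we derive it from the inequality
\begin{equation}\label{Eq:FMP}
\min_z|E\triangle B_1(z)|^2\le C_d\,(P(E)-P(B))\qquad(|E|=\omega_d,\ d\ge2),
\end{equation}
proved with an explicit $C_d$ by Figalli, Maggi \& Pratelli \cite{FMP}.

\begin{lemma}\label{Le:FJ}
If $|E|=\omega_d$, then $\min_z\beta(E-z)\lesssim P(E)-P(B)$.
\end{lemma}
\begin{proof}
Let $D=P(E)-P(B)<\infty$. If $d=1$, either $E$ is an interval or $D\ge2$, so we assume $d\ge2$. By \eqref{Eq:FMP}, it suffices to prove $\beta(E)\lesssim D+a^2$ with $a=|E\triangle B|$. By approximation, we may take $E$ smooth and bounded, with outer normal $\nu_E$. Put $Q=D+\beta(E)$. From \eqref{Eq:Div} and $\psi^2\le\psi^2X\cdot\nu_E+(1-X\cdot\nu_E)$,
\begin{equation}\label{Eq:Exc}
\int_{\partial E}(1-X\cdot\nu_E)+\int_{\partial E}\psi^2\lesssim Q.
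\end{equation}
In particular $\psi^2\one_{E\triangle B}$ has total variation $\lesssim Q$. By the Sobolev inequality, the set $G=(E\triangle B)\setminus\{1/2<|y|<2\}$ satisfies $|G|^{1-1/d}\lesssim Q$. Hence $|G|\lesssim a^{1/d}Q$.

For $1/2<t<2$, let $A(t)=\mathcal H^{d-1}((E\triangle B)\cap\partial B_t)$ and $\ell(t)=\mathcal H^{d-2}(\partial E\cap\partial B_t)$. The coarea formula and \eqref{Eq:Exc} give
\[
\int_{1/2}^2|t-1|\ell(t)\,dt\le\int_{\partial E}|\psi|\sqrt{1-(X\cdot\nu_E)^2}\lesssim Q.
\]
Apply the divergence theorem to $\psi X$ on the part of $E\triangle B$ between $\partial B$ and $\partial B_t$. For a.e.\ $t$, this gives
\[
|t-1|A(t)\lesssim a+\int_{\partial E}(X\cdot\nu_E)_-\lesssim a+Q.
\]
Let $\eta>0$ be small. If $A(t)\le\eta$, the isoperimetric inequality on $\partial B_t$ gives $A(t)\lesssim\eta^{1/(d-1)}\ell(t)$. Otherwise $A(t)\le A(t)^2/\eta$. Since $\int A\le a$, we obtain
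\[
\beta(E)\le|G|+\int_{1/2}^2|t-1|A(t)\,dt\le C\big(a^{1/d}+\eta^{1/(d-1)}+a/\eta\big)\big(D+\beta(E)\big)+Ca^2/\eta.
\]
Choose $\eta$, and then $a_0$, so that the coefficient of $D+\beta(E)$ is at most $1/2$ for $a\le a_0$. This settles the case $a\le a_0$. If $a>a_0$, use $\beta(E)\le a\le a^2/a_0$.
\end{proof}

\subsection{The level sets of the solution}
By the P\'olya--Szeg\H o inequality, $U$ is locally absolutely continuous on $(0,1]$ and $U(1)=0$. Since $u$ may have flat zones, we parametrise its level sets by Ryff's theorem \cite[Chapter 2, \S7]{BS}. It provides a Borel map $\rho:\Om\to(0,1)$ such that $u=U\circ\rho$ a.e.\ and
\[
E_r:=\{\rho<r\}\quad\text{satisfies}\quad|E_r|=|B_r|,\qquad0<r\le1.
\]
Disintegrating Lebesgue measure along $\rho$ gives probability measures on the sets $\{\rho=r\}$. We denote their means by $\av\cdot_r$, or $\av\cdot$, so that $\int_\Om g=\int_0^1\av g_rP(B_r)\,dr$. Set
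\[
\lambda=\frac{|U'|}{|v'|},\qquad\delta=1-\lambda,\qquad N=-\frac{\nabla u}{|v'(\rho)|},\qquad m(r)=\int_{E_r}f\le M(r).
\]
The following lemma is Talenti's argument in this notation.

\begin{lemma}\label{Le:Tal}
For a.e.\ $r\in(0,1)$, every bounded Lipschitz vector field $Z$ satisfies
\begin{equation}\label{Eq:GG}
P(B_r)\av{N\cdot Z}_r=\lambda(r)\int_{E_r}\dv Z.
\end{equation}
Moreover, for a.e.\ $r$, we have $P(E_r)\le P(B_r)/\lambda(r)$ if $\lambda(r)>0$, and
\begin{equation}\label{Eq:Tal}
0\le\lambda\le\av{|N|}\le1,\qquad\av{|N|^p}\le\lambda,\qquad M-m\le p\,\delta M.
\end{equation}
\end{lemma}
\begin{proof}
The function $(u-U(r))_+=\int_0^r|U'(s)|\one_{E_s}\,ds$ has gradient $\one_{E_r}\nabla u$. Using it as a test function in the equation, and integrating it against $\dv Z$, we find
\[
\int_{E_r}|\nabla u|^p=\int_0^r|U'|m\,ds,\qquad-\int_{E_r}\nabla u\cdot Z=\int_0^r|U'(s)|\int_{E_s}\dv Z\,ds.
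\]
Differentiating and using \eqref{Eq:v} gives $\av{|N|^p}=\lambda m/M$. It also gives \eqref{Eq:GG}, outside a single null set, for a countable dense family of fields in $C^1_c$. Mollification and cut-off extend \eqref{Eq:GG} to all bounded Lipschitz fields.

If $\lambda=0$, the remaining claims are clear. If $\lambda>0$, the isoperimetric inequality, \eqref{Eq:GG} and Jensen's inequality yield
\[
\lambda\le\lambda\frac{P(E_r)}{P(B_r)}\le\av{|N|}\le\Big(\frac{\lambda m}M\Big)^{1/p}\le\lambda^{1/p}.
\]
Hence $\lambda\le1$ and $m/M\ge\lambda^{p-1}\ge1-p\delta$, and all the claims follow.
\end{proof}

Since $(v-U)(r)=\int_r^1\delta|v'|$, we have
\begin{equation}\label{Eq:S}
\sD=\int_0^1\delta|v'||B_r|\,dr\ge\omega_d(\bar f/d)^{p'-1}S,\qquad S:=\int_0^1\delta(r)r^{d+p'-1}dr,
\end{equation}
with equality for constant $f$.

For $k\ge0$, let $I_k=[2^{-k-1},2^{-k}]$ and let $\delta_k$ be the mean of $\delta$ on $I_k$. Given $z\in\R^d$, put $\hat E_r=(E_r-z)/r$ and
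\[
\phi_z(\kappa,r)=e(\hat E_r,B_\kappa),\qquad b(r,z)=\beta(\hat E_r),\qquad b_k(z)=\int_0^2\max_{r\in I_k}\phi_z(\kappa,r)\,d\kappa.
\]
Thus $b(r,z)\le b_k(z)$ on $I_k$. Having the maximum inside the integral will be needed in Proposition \ref{Pr:Transfer}.

\begin{lemma}\label{Le:Gron}
For all $k$ and $z$, $b_k(z)\lesssim\min_{r\in I_k}b(r,z)+\delta_k$.
\end{lemma}
\begin{proof}
\emph{Step 1: an estimate on one level.} Fix $r$ as in Lemma \ref{Le:Tal} and write $b=b(r,z)$. Inside $\av\cdot_r$, functions of $y$ are evaluated at $y=(x-z)/r$. Then \eqref{Eq:GG} reads $d\omega_d\av{N\cdot Z}=\lambda\int_{\hat E_r}\dv Z$. Let $Y=N\cdot X\le|N|$ and $\Psi(t)=t^p-1-p(t-1)$. By \eqref{Eq:Div} and \eqref{Eq:Tal},
\[
\av{|N|-Y}\lesssim\delta+b,\qquad\av{\psi^2Y}\lesssim b,\qquad\av{\Psi(|N|)}\le(p-1)\delta.
\]
Since $\Psi(t)\gtrsim\min(|t-1|^2,|t-1|)$ for $t\ge0$, and $|\psi|\le1$,
\[
|\psi||1-Y|\le\tfrac12\psi^2+C\Psi(|N|)+(|N|-Y),\qquad\psi^2\le\psi^2Y+|\psi||1-Y|.
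\]
Inserting the second inequality into the first and averaging gives
\begin{equation}\label{Eq:Key}
\av{|\psi||1-Y|}\lesssim\delta+b.
\end{equation}

\emph{Step 2: variation of the level.} Let $\gamma\in C^0([0,2])$ with $|\gamma|\le1$, and put $\Gamma(y)=\int_1^{\min(|y|,2)}\gamma$. Then $|\Gamma|\le|\psi|$, and
\[
J(r):=\int_0^2\gamma(\kappa)\phi_z(\kappa,r)\,d\kappa=\int_{E_r}r^{-d}\,\Gamma\Big(\frac{x-z}r\Big)dx-\int_B\Gamma.
\]
Write the integrand on $E_r$ as its value at $r=\rho(x)$ plus the integral of its $r$-derivative. Fubini's theorem then gives, for a.e.\ $r$,
\[
rJ'(r)=d\omega_d\av\Gamma-\int_{\hat E_r}\dv(\Gamma y).
\]
The function $\dv(\Gamma(y-X))$ has integral zero on $B$ and modulus $\lesssim|\psi|$. Its integral on $\hat E_r$ is therefore $O(b)$. Since $\dv(\Gamma X)$ is bounded, \eqref{Eq:GG} gives $\int_{\hat E_r}\dv(\Gamma X)=d\omega_d\av{\Gamma Y}+O(\delta)$. By \eqref{Eq:Key},
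\[
rJ'(r)=d\omega_d\av{\Gamma(1-Y)}+O(\delta+b)=O(\delta+b).
\]
The function $\phi_z$ is Lipschitz on $[0,2]\times I_k$, because the sets $E_r$ are nested. Taking the supremum over a countable dense family of functions $\gamma$, we obtain
\begin{equation}\label{Eq:ODE}
r\int_0^2|\partial_r\phi_z(\kappa,r)|\,d\kappa\lesssim\delta(r)+b(r,z)\quad\text{for a.e. }r.
\end{equation}
In particular $r|\partial_rb|\lesssim\delta+b$, and Gronwall's lemma gives $\max_{I_k}b\lesssim\min_{I_k}b+\delta_k$. Finally $b_k(z)\le\min_{I_k}b+\int_{I_k}\int_0^2|\partial_r\phi_z|$, and we apply \eqref{Eq:ODE} again.
\end{proof}

We now show that the centre $z_\Om=0$ serves at all scales. Write $b_k=b_k(0)$.

\begin{proposition}\label{Pr:Hardy}
Let $\e>0$, and let $\sigma_k\ge0$ be such that $2^{(2+\e)k}\sigma_k$ is non-increasing. Then $\sum_k\sigma_kb_k\le C(d,p,\e)\sum_k\sigma_k\delta_k$. In particular, as $d+p'>2$,
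\begin{equation}\label{Eq:Sum}
\sum_{k\ge0}2^{-k(d+p')}b_k\lesssim S.
\end{equation}
\end{proposition}
\begin{proof}
For each $k$ there is a point $z_k$ with $b_k(z_k)\lesssim\delta_k$. If $\delta_k>1/2$, any point will do. Otherwise Lemma \ref{Le:Tal} provides $r\in I_k$ with $P(E_r)\le(1+2\delta_k)P(B_r)$, and we apply Lemmas \ref{Le:FJ} and \ref{Le:Gron}.

Let $\tau_k=\min(1,2^k|z_k|)$. Since $E_1=\Om$, the definition of $z_\Om$ gives $b(1,0)\lesssim b(1,z_0)\lesssim\delta_0$. By \eqref{Eq:Centre}, $\tau_0^2\lesssim\delta_0$. Using \eqref{Eq:Centre} at the common endpoint of $I_k$ and $I_{k+1}$, we get
\[
\tau_{k+1}\le2\tau_k+\min(1,2^{k+1}|z_{k+1}-z_k|)\le2\tau_k+C\sqrt{\delta_k+\delta_{k+1}}.
\]
Hence $\tau_k\lesssim\sum_{i\le k}2^{k-i}\sqrt{\delta_i}$. Lemma \ref{Le:Gron}, \eqref{Eq:Centre} and the Cauchy--Schwarz inequality give
\[
b_k\lesssim\delta_k+\tau_k^2\le C(d,p,\e)\sum_{i\le k}2^{(2+\e/2)(k-i)}\delta_i.
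\]
Multiply by $\sigma_k$, use $\sigma_k\le2^{-(2+\e)(k-i)}\sigma_i$, and sum over $k$.
\end{proof}

\subsection{Exchanging level sets and balls}
Let $I_k^*=I_{k-1}\cup I_k\cup I_{k+1}$ and $b_k^*=b_{k-1}+b_k+b_{k+1}$, with $I_{-1}=\emptyset$ and $b_{-1}=0$. The analogue of \eqref{Eq:M} for the sets $E_s$ is
\[
H(F):=\int_0^1e(F,E_s)s^{p'-1}ds.
\]
It is related to the source through the layer cake identity
\begin{equation}\label{Eq:Mm}
\int_0^\Lambda e(F_t,E_s)\,dt=M(s)-m(s).
\end{equation}

\begin{proposition}\label{Pr:Transfer}
Let $F\subset\R^d$ with $0<|F|\le\omega_d$. For every $k$,
\begin{equation}\label{Eq:Loc}
\int_{I_k}e(F,B_s)\,ds\lesssim\int_{I_k^*}e(F,E_s)\,ds+2^{-k(d+1)}b_k^*,
\end{equation}
and the same holds with $B_s$ and $E_s$ exchanged. Consequently,
\begin{align}
H(F)&\lesssim\sM(\one_F,0)+S,\label{Eq:HM}\\
\sM(\one_F,0)&\lesssim H(F)+S\qquad\text{if }F\subset\Om.\label{Eq:MH}
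\end{align}
\end{proposition}
\begin{proof}
Let $|F|=|B_r|$. For $0<s\le1$, let $\kappa(s)$ be the point of $[1/\sqrt2,\sqrt2]$ closest to $\sqrt{r/s}$, and put $\theta(s)=s\kappa(s)$. Then $\theta(s)$ lies between $r$ and $s$, $\theta'\ge2^{-3/2}$, and $\theta(I_k)\subset I_k^*$. By \eqref{Eq:Tri},
\[
e(F,B_s)\le e(F,E_\theta)+\theta^d\phi_0(1/\kappa,\theta),\qquad e(F,E_s)\le e(F,B_\theta)+s^d\phi_0(\kappa,s).
\]
Integrate over $I_k$. The first terms on the right are handled by the change of variables $s\mapsto\theta(s)$.

For the second terms, let $\phi^*(\kappa)=\max_{I_k^*}\phi_0(\kappa,\cdot)$, so that $\int_0^2\phi^*\le b_k^*$. It suffices to prove
\[
\int_{I_k}\phi^*(\kappa(s)^{\pm1})\,ds\lesssim2^{-k}b_k^*.
\]
On $I_k\cap(r/2,2r)$, the derivative of $\kappa(s)^{\pm1}$ has constant sign and modulus $\gtrsim2^k$, so we change variables. Elsewhere $\kappa(s)=2^{\pm1/2}$. Since $\phi^*$ is non-decreasing on $(0,1)$ and non-increasing on $(1,2)$, we have $\phi^*(2^{\pm1/2})\lesssim b_k^*$. This proves both forms of \eqref{Eq:Loc}.

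To obtain \eqref{Eq:HM} and \eqref{Eq:MH}, multiply by $2^{-k(p'-1)}$, sum, and use \eqref{Eq:M} and \eqref{Eq:Sum}. In \eqref{Eq:MH}, the remaining range $1<s<2$ contributes $\lesssim\int_1^2|\Om\setminus B_s|\,ds\le b_0\lesssim S$.
\end{proof}

\subsection{Conclusion}
The level sets of $u$ also provide test functions for any other source.
\begin{lemma}\label{Le:Test}
Let $0\le g\in L^\infty(\Om)$. Put $v_g=u_{g^\sharp,B}$, $M_g(r)=\int_{B_r}g^\sharp$ and $m_g(r)=\int_{E_r}g$, where $E_r$ and $\delta$ are still those of $f$. Then
\[
\int_Bg^\sharp v_g-\int_\Om g\,u_{g,\Om}\le\int_0^1|v_g'|\big(\delta M_g+p'(M_g-m_g)\big)\,dr.
\]
\end{lemma}
\begin{proof}
The ratio $|v_g'|/|v'|$ is bounded, by \eqref{Eq:v}. For all but countably many $t\in(0,\sup U)$, there is a unique $r$ with $U(r)=t$. Define a Lipschitz function $\Theta$ by $\Theta(0)=0$ and $\Theta'(t)=|v_g'(r)|/|v'(r)|$ for such $t$. Then
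\[
\varphi:=\Theta(u)=\int_0^1\lambda|v_g'|\one_{E_r}\,dr\in W_0^{1,p}(\Om),\qquad|\nabla\varphi|=|v_g'(\rho)||N|\ \text{ a.e.}
\]
Thus $\int g\varphi=\int_0^1\lambda|v_g'|m_g$. By \eqref{Eq:v} for $g$ and \eqref{Eq:Tal}, $\int|\nabla\varphi|^p\le\int_0^1\lambda|v_g'|M_g$. The variational characterisation of $u_{g,\Om}$ gives
\[
\int g\,u_{g,\Om}\ge p'\int g\varphi-(p'-1)\int|\nabla\varphi|^p\ge\int_0^1\lambda|v_g'|\big(M_g-p'(M_g-m_g)\big).
\]
Subtract this from $\int g^\sharp v_g=\int_0^1|v_g'|M_g$ and use $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
\emph{Step 1: the lower bound.} Lemma \ref{Le:Test} with $g=1$, together with \eqref{Eq:S}, gives
\begin{equation}\label{Eq:DT}
\sT(\Om)\le\omega_dd^{1-p'}S\le\bar f^{\,1-p'}\sD.
\end{equation}
Apply \eqref{Eq:MH} to $F_t$ and integrate over $0<t<\Lambda$. By \eqref{Eq:Mm} and \eqref{Eq:Tal},
\[
\sM(f,0)\lesssim\int_0^1(M-m)s^{p'-1}ds+\Lambda S\lesssim\Lambda S.
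\]
So $\mathscr E\lesssim S\lesssim\bar f^{\,1-p'}\sD$.

\emph{Step 2: the upper bound.} We now exchange the roles of the two sources. Let $S^1$ and $H^1$ be the quantities built from the source $1$. By \eqref{Eq:S}, $S^1\asymp\sT(\Om)$. Apply Lemma \ref{Le:Test} with the level sets of $w_\Om$ and $g=f$. The layer cake formula and \eqref{Eq:HM} yield
\[
\int f^\sharp v-\int fu\lesssim\Lambda^{p'}S^1+\Lambda^{p'-1}\int_0^\Lambda H^1(F_t)\,dt\lesssim\Lambda^{p'}\mathscr E.
\]
On the other hand, by the Hardy--Littlewood inequality,
\[
\int f^\sharp v-\int fu\ge\int f^\sharp(v-U)=\int_0^1\delta|v'|M\,dr\ge\bar f\,\sD.
\]
This proves \eqref{Eq:Main1}, and Lemma \ref{Le:j} gives \eqref{Eq:Main}.

\emph{Step 3: the asymmetry of the domain.} Taking $f=1$ in \eqref{Eq:Main1} and using \eqref{Eq:Bath}, we get $\sT(\Om)\gtrsim\sM(\one_\Om,0)\gtrsim\alpha(\Om)^2$. If $d=1$, let $\ell_0\ge\ell_1\ge\dots$ be the lengths of the components of $\Om$, whose sum is $2$. Then
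\[
\sT(\Om)\asymp2^{1+p'}-\sum_i\ell_i^{1+p'}\ge2^{p'}(2-\ell_0)\ge2^{p'}\alpha(\Om).
\]
This completes \eqref{Eq:Dom}. No compactness argument entered the estimates, so all constants can be computed from the one in \eqref{Eq:FMP}.
\end{proof}

\section{Proof of the other results}
We keep the normalisation $R=1$, $z_\Om=0$. Since $u=\int_0^1|U'|\one_{E_s}ds$, inequality \eqref{Eq:HM} with $F=B_r$ gives
\begin{equation}\label{Eq:Rad}
0\le\int_{B_r}(U-u)=\int_0^1|U'(s)|\,e(B_r,E_s)\,ds\lesssim\Lambda^{p'-1}S\qquad(0<r\le1).
\end{equation}

\subsection{Proof of Corollary \ref{Co}}
For $q<\infty$, apply \eqref{Eq:Main} with $j(x)=x^q$. The first claim follows because $1-x^q\asymp_*1-x$ on $[0,1]$ and $\|v\|_{L^q}\asymp_*1$. For $q=\infty$, use $(v-U)(0^+)\ge\sD/\omega_d$.

Let $\gamma=\max(2,1+p'/d)$ and $a_t=|F_t\triangle\{f^\sharp>t\}|$. Since $a_t\le2\mu_f(t)\le2\omega_d$, we have $a_t^\gamma\lesssim\mu_f(t)^{p'/d-1}a_t^2$. Jensen's inequality gives $\|f-f^\sharp\|_{L^1}^\gamma\lesssim\Lambda^{\gamma-1}\sA(f,0)^2\lesssim_*D_j$.

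For the gradients, we use the standard convexity inequality
\[
(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\lesssim\tfrac1p|\xi|^p+\tfrac1{p'}|\zeta|^p-|\zeta|^{p-2}\zeta\cdot\xi
\]
with $\xi=\nabla u$ and $\zeta=\nabla\tilde v$. We have $\int|\nabla u|^p=\int fu\le\int f^\sharp v$. The function $|\nabla\tilde v|^p$ is radial, bounded and Lipschitz, so $\int_\Om|\nabla\tilde v|^p-\int f^\sharp v\lesssim_*\beta(\Om)$. The last term integrates to $-\int f^\sharp u$. The integral to be estimated is therefore
\[
\lesssim_*\int f^\sharp(v-U)+\int f^\sharp(U-u)+\beta(\Om).
\]
Each term is $\lesssim_*\sD$, by \eqref{Eq:S}, \eqref{Eq:Sum} and \eqref{Eq:Rad}. Lemma \ref{Le:j} concludes the proof.\qed

\subsection{Proof of Theorem \ref{Th:L1}}
\subsubsection{The case $p=2$}
Here $\sD=\int f^\sharp w_B-\int fw_\Om$. Each term of \eqref{Eq:Three} is thus the integral in $t$ of the same term for $\one_{F_t}$. We may therefore assume $f=\one_F$, with $F\subset\Om$ and $|F|=|B_r|$. Write $w=w_\Om$, $h=h_\Om$, $\sT=\sT(\Om)$, $\sM=\sM(\one_F,0)$ and $g=w-w_B$.

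\medskip\noindent\emph{Step 1: estimates on $g$.} Apply Section \ref{Se:Main} to the source $1$, for which $S\asymp\sT\lesssim1$. By \eqref{Eq:Sum} and the Cauchy--Schwarz inequality,
\[
\|w-w^\sharp\|_{L^1}\lesssim\int_0^1s|E_s\triangle B_s|\,ds\lesssim\sum_k2^{-k(d+2)}\sqrt{b_k}\lesssim\sqrt\sT.
\]
Also $\|w^\sharp-w_B\|_{L^1}=\sT$, so \eqref{Eq:Rad} gives $|\int_{B_s}g|\lesssim\sT$ for $s\le1$. Hence
\begin{equation}\label{Eq:g}
\|g\|_{L^1}\lesssim\sqrt\sT,\qquad\Big|\int\zeta g\Big|\lesssim\|\nabla\zeta\|_{L^\infty}\sT\quad\text{for radial }\zeta\in C_c^1(B).
\end{equation}
It is classical that $\nu=\Delta w+1$ is a non-negative Radon measure on $\R^d$, carried by $\R^d\setminus\Om$. In $B$ it equals $\Delta g$. Let $\nu_0$ be its restriction to $\overline{B_{3/4}}$. Taking for $\zeta$ the Laplacian of a radial cut-off function, we find $\nu_0(\R^d)\lesssim\sT$.

\medskip\noindent\emph{Step 2: a decomposition of $w$.} Fix a smooth, radially non-increasing probability density $\eta$ supported in $B_{1/4}$. Let $\Phi$ be the fundamental solution of $-\Delta$ and put $L=\Phi-\Phi*\eta$. Then $L\ge0$, $L=0$ outside $B_{1/4}$, and $L*\nu=w*\eta-w+\int L$. In other words,
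\begin{equation}\label{Eq:Dec}
w=w_1+g_\eta-L*\nu,\qquad w_1:=w_B*\eta+\int L,\qquad g_\eta:=g*\eta.
\end{equation}
The function $w_1$ is bounded and radially non-increasing. It equals $w_B$ in $B_{3/4}$, by \eqref{Eq:Dec} for $\Om=B$. From \eqref{Eq:g}, $|g_\eta|+|\nabla g_\eta|\lesssim\sqrt\sT$. Since $w\ge0$ and $L*\nu$ is lower semicontinuous, $0\le L*\nu\lesssim1$ everywhere. Potentials are quasi-continuous, so $w_1+g_\eta-L*\nu$ vanishes quasi-everywhere outside $\Om$.

\medskip\noindent\emph{Step 3: comparison with $h$.} We claim that
\begin{equation}\label{Eq:h}
h\lesssim L*\nu_0+\sT\ \text{ in }B,\qquad L*\nu\lesssim h+\sT\ \text{ in }B_{1/4}.
\end{equation}
Let $G$ be the Green function of $B$. The difference $G(x,y)-L(x-y)$ is bounded for $x\in B$ and $|y|\le3/4$. Therefore
\begin{equation}\label{Eq:GL}
|G\nu'-L*\nu'|\lesssim\sT\ \text{ in $B$,\quad for every measure }0\le\nu'\le\nu_0.
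\end{equation}
As $h\le1$, in proving the first claim we may assume that $\sT$ is small. Quasi-everywhere on $K$, we have $L*\nu_0=w_B+g_\eta\gtrsim1$, and hence $G\nu_0\gtrsim1$. The minimality of $h$ gives $h\lesssim G\nu_0$, and \eqref{Eq:GL} gives the claim.

For the second claim, let $\nu_K$ be the restriction of $\nu$ to $K$. By \eqref{Eq:GL}, $G\nu_K\lesssim1$. We use the domination principle \cite[Chapter 5]{AG}: a non-negative superharmonic function that dominates a bounded Green potential quasi-everywhere on the support of its measure dominates it everywhere. It gives $G\nu_K\lesssim h$. Since $L*\nu=L*\nu_K$ in $B_{1/4}$, the claim follows from \eqref{Eq:GL}.

\medskip\noindent\emph{Step 4: conclusion.} If $r\ge1/8$, then \eqref{Eq:Main1} gives $\sD\asymp\sT+\sM$, and \eqref{Eq:h} gives $\int_Bh\lesssim\sT$. So \eqref{Eq:Three} holds.

Let $r<1/8$. By \eqref{Eq:Dec},
\[
\sD=\int_{F\triangle B_r}|w_1(x)-w_1(r)|\,dx+\int_FL*\nu-\int_Fg_\eta.
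\]
The first term is $\asymp\sM$, by \eqref{Eq:M}. For the last term, \eqref{Eq:g} with $\zeta=\one_{B_r}*\eta$ gives $|\int_{B_r}g_\eta|\lesssim|F|\sT$. Moreover,
\[
\Big|\int_Fg_\eta-\int_{B_r}g_\eta\Big|\le\int_{F\triangle B_r}|g_\eta-g_\eta(0)|\lesssim\sqrt\sT\int_{F\triangle B_r}\Big(r+\big|\min(|x|,2)^2-r^2\big|^{1/2}\Big)\lesssim\sqrt{|F|\sT\sM},
\]
by \eqref{Eq:M}, \eqref{Eq:Bath} and the Cauchy--Schwarz inequality. Since $|F|\sT\lesssim\sD$ by \eqref{Eq:DT}, Young's inequality yields
\[
\sD\asymp|F|\sT+\sM+\int_FL*\nu.
\]
By \eqref{Eq:h}, the bound $L*\nu\lesssim1$ and the estimate $|F\setminus B_{1/4}|\lesssim\sM$, we may replace $L*\nu$ with $h$ in this formula.\qed

\subsubsection{The case $p\ne2$}
By monotone convergence and Fatou's lemma, we may assume that $f$ is bounded. The torsion term is controlled by \eqref{Eq:DT}. Put
\[
a(r)=\frac{M(r)}{|B_r|}\ge\bar f,\qquad W(r)=r^{p'}\min\big(\bar f^{\,p'-2},a(r)^{p'-2}\big),\qquad\sigma_k=(WM)(2^{-k}).
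\]
As $a$ is non-increasing and $M$ is non-decreasing, $W$ and $M$ change by bounded factors when $r$ is doubled. By \eqref{Eq:v} and \eqref{Eq:S},
\[
\sum_k\sigma_k\delta_k\asymp\int_0^1\delta\,WM\,\frac{dr}r\lesssim\sD.
\]
If $p<2$, then $WM$ is a multiple of $r^{p'}M$, and $p'>2$. If $p>2$, it is a multiple of $r^{2+(d-1)(2-p')}M^{p'-1}$, and $(d-1)(2-p')>0$. In both cases Proposition \ref{Pr:Hardy} applies and gives $\sum_k\sigma_kb_k\lesssim\sD$.

Let $|B_{r_t}|=\mu_f(t)$, so that $\bar f_t=a(r_t)$. If $r_t\in I_k$, then \eqref{Eq:Bath} and \eqref{Eq:Loc} give
\[
\frac{W(r_t)}{\mu_f(t)}|F_t\triangle B_{r_t}|^2\lesssim\int_0^1e(F_t,E_s)W(s)\frac{ds}s+W(2^{-k})\,\mu_f(t)\,(b_k^*+b_{k+1}^*).
\]
The left-hand side is a constant multiple of the integrand in the theorem. We integrate in $t$. By \eqref{Eq:Mm} and \eqref{Eq:Tal}, the first term on the right contributes $\lesssim\sD$. Since
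\[
\int_{\{r_t\in I_k\}}\mu_f(t)\,dt\le\int_0^\infty\min\big(\mu_f(t),|B_{2^{-k}}|\big)\,dt=M(2^{-k}),
\]
the second contributes $\lesssim\sum_k\sigma_kb_k\lesssim\sD$.\qed

\subsection{Proof of Theorem \ref{Th:Sharp}}
\begin{enumerate}
\item \underline{Non-constant $f^\sharp$:} let $s_t=\mu_{f^\sharp}(t)/\omega_d$. For some $a>0$, the set $J=\{t:2a\le s_t\le1-a\}$ has positive measure. Let $n\ge1/a$. In the variable $s=|x|^d$, exchange by translation the two halves of each interval $[i/n,(i+1)/n)$ contained in $[a,1]$. This turns $f^\sharp$ into a radial function $f_n$ on $B$ with $f_n^\sharp=f^\sharp$.

Each superlevel set changes only within one such interval, and $s^{p'/d}$ is Lipschitz on $[a,1]$. Hence $\sM(f_n,0)$ and $\|f_n-f^\sharp\|_{L^1}^2$ are $O(n^{-2})$. By Theorem \ref{Th:Main}, so are $D_j(f_n,B)$ and $\sA(f_n,0)^2$.

Conversely, if $F=-F$, then $|B_r\triangle B_r(z)|\le|B_r(-z)\triangle B_r(z)|\le2|F\triangle B_r(z)|$, and so $|F\triangle B_r|\le3|F\triangle B_r(z)|$. For $t\in J$ and every $z$, it follows that
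\[
\big|\{f_n>t\}\triangle\{f^\sharp(\cdot-z)>t\}\big|\ge\frac{2\omega_d}{3n}\dist(ns_t,\mathbb Z).
\]
Now $\dist(ns_t,\mathbb Z)+\dist((n+1)s_t,\mathbb Z)\ge a$ on $J$. Therefore $\int_J\dist(ns_t,\mathbb Z)\,dt\ge a|J|/2$ for infinitely many $n$. Along this subsequence both infima are at least $cn^{-2}$, using the Cauchy--Schwarz inequality on $J$ for $\sA$. By Theorem \ref{Th:Main}, so is $D_j(f_n,B)$.

\item \underline{Constant $f^\sharp$, $d\ge2$:} take the ellipsoids $A_\e B$, with $A_\e=\mathrm{diag}(\exp\e,\exp(-\e),1,\dots,1)$. Both infima are constant multiples of $\alpha(A_\e B)^2\asymp\e^2$. The test function $w_B\circ A_\e^{-1}$ has the same integral as $w_B$, and its $p$-energy is a smooth even function of $\e$. Hence $\sT(A_\e B)\lesssim\e^2$, and \eqref{Eq:Dom} gives the reverse inequality. Since $\sD=\bar f^{\,p'-1}\sT$ for constant sources, Lemma \ref{Le:j} concludes the proof.\qed
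\end{enumerate}

\end{document}
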